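\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{thmtools,thm-restate}
\usepackage{enumerate}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\Hyp}{\mathbb{H}}
\newcommand{\Reals}{\mathbb{R}}
\newcommand{\Ints}{\mathbb{Z}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\eps}{\varepsilon}
\newcommand{\up}[1]{\lceil #1\rceil}
\newcommand{\down}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Dynamic Steiner Spanners in Hyperbolic Space\\
with One Steiner Point per Cell}
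\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Kisfaludi-Bak and van Wordragen:
any $n$ points in $d$-dimensional hyperbolic space have a bipartite
Steiner $(1+\eps)$-spanner in which every input point has degree at most
$d^{\Oh(d)}\log(1/\eps)/\eps^d$, and which can be updated in time
$\log n$ times this bound.

The proof uses many shifts of one hierarchy of boxes, with a single
Steiner point on top of each box. For any geodesic segment, we can choose
the shift so that one of these Steiner points lands next to the highest
point of the segment. The analysis treats all scales alike, and needs no
hyperbolic trigonometry, no packing argument and no knowledge of the shape
of geodesics.

We also recover the $(2+\eps)$-spanner, the approximate nearest neighbour
structure and the quadtree covering theorem of the same authors.
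\end{abstract}

\section{Introduction}

Balls in hyperbolic space $\Hyp^d$ grow exponentially with their radius,
and as a result the space contains arbitrarily large sets of almost
equidistant points. A graph on such a set cannot approximate all distances
well unless it is complete. The remedy is to allow extra vertices. A
\emph{Steiner $(1+\eps)$-spanner} of $P\subset\Hyp^d$ is a graph $G$ on $P$
and a set $Q$ of \emph{Steiner points} in $\Hyp^d$, with edges weighted by
hyperbolic distance, in which the distance between any two points of $P$ is
at most $1+\eps$ times their hyperbolic distance.

Kisfaludi-Bak and van Wordragen~\cite{KW} showed how to maintain such a
graph of linear size under insertions and deletions. Their proof rests on
four geometric steps.
\begin{enumerate}
\item \emph{A quadtree.} Small and large cells are split by different
rules, and their diameters are estimated from the distance formula.
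\item \emph{A covering theorem.} In one of $\Oh(d)$ shifted quadtrees, two
given points share a cell whose diameter is comparable to their distance.
\item \emph{Locating geodesics.} This cell has an unbounded number of small
subcells, and only those meeting certain cylinders receive Steiner points.
That this suffices follows from a lemma on geodesics and cylinders, and
from a proof that cells are star-shaped.
\item \emph{Packing.} The degree is bounded by counting the subcells that
meet a cylinder.
\end{enumerate}
Their later and sparser spanner~\cite{KW2} builds on the same quadtree and
covering theorem, and adds further geometry. It is natural to ask how much
of this is needed.

\begin{quote}\itshape
Can one obtain a dynamic hyperbolic Steiner spanner without distinguishing
between scales, and without tracking where geodesics go?
\end{quote}

\subparagraph*{Our contribution.}
We show that one can, by proving the main theorem of~\cite{KW} from
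scratch in the following form.

\begin{restatable}{theorem}{thmspanner}\label{thm:spanner}
Let $d\ge2$ and $\eps\in(0,1/2]$. There is a number
$D=2^{\Oh(d)}d^{d/2}\log(1/\eps)/\eps^d$ such that every set
$P\subset\Hyp^d$ of $n$ points has a Steiner $(1+\eps)$-spanner with the
following properties.
\begin{enumerate}[(i)]
\item Every edge joins a point of $P$ to a Steiner point, and every point
of $P$ has degree at most $D$. In particular there are at most $Dn$ edges.
\item Inserting or deleting a point takes $\Oh(dD\log n)$ time in the worst
case, and creates or removes $\Oh(D)$ edges and Steiner points.
\end{enumerate}
\end{restatable}

The idea is to move the Steiner point to the geodesic. In~\cite{KW} there
are few trees, and the factor $\eps^{-d}$ is spent on many Steiner points
per cell, which must catch every relevant geodesic. We spend this factor on
the number of trees instead. Each cell has just one Steiner point, at the
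centre of its top face. Given a segment $pq$, we choose the shift one
coordinate at a time so that such a point lies next to the highest point
of $pq$. The whole segment then hangs inside the cell below it. This
rounding argument (Lemma~\ref{lem:hub}) replaces steps 2 and~3. Step~4
disappears, since each tree visibly contributes $\Oh(\log(d/\eps))$ edges
per point. As we never count subcells, we are free to use wider cells that
follow one rule at all scales, and step~1 shrinks to a one-line estimate.

What we keep from~\cite{KW} is the use of nested axis-parallel boxes in the
half-space model, and the combinatorial scheme: sort the points in
depth-first order, create edges for consecutive pairs, and bound the
stretch by induction. That scheme goes back to the locality-sensitive
orderings of Chan, Har-Peled and Jones~\cite{CHJ}. The reductions
of~\cite{KW}, which we include for completeness, then give a
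$(2+\eps)$-spanner without Steiner points and the following theorem.

\begin{restatable}{theorem}{thmann}\label{thm:ann}
With $D$ as in Theorem~\ref{thm:spanner}, a set of $n$ points in $\Hyp^d$
can be stored in $\Oh(dDn)$ space so that insertions, deletions and
$(1+\eps)$-approximate nearest neighbour queries take $\Oh(dD\log n)$ time.
\end{restatable}

We do not need the covering theorem of~\cite{KW}, but our tools also give
it a short proof. It is stated there with $3d+3$ quadtrees, which depend on
an upper bound on the distance.

\begin{restatable}{theorem}{thmcover}\label{thm:cover}
There are $2d$ infinite hyperbolic quadtrees such that any two points of
$\Hyp^d$ at distance $r>0$ share a cell of diameter $\Oh(d\sqrt d)\cdot r$
in one of them.
\end{restatable}

\subparagraph*{Further related work.}
Steiner spanners in negatively curved spaces were first considered by
Krauthgamer and Lee~\cite{KL}. Park and Vigneron~\cite{PV} construct
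hyperbolic spanners with additive error. The highest point of a geodesic
appears in their analysis, as it does in that of~\cite{KW}. The spanner
of~\cite{KW2} has only $\Oh_d(\eps^{(1-d)/2}\log(1/\eps)\,n)$ edges; we do
not reprove this sharper bound.

Approximating a metric by many trees, one of which serves each pair, is the
idea behind tree covers of Euclidean and doubling
spaces~\cite{ADMSS,BFN,CCLMST}. Our one-dimensional grids are also known.
Shifts with an odd denominator, and the pigeonhole argument that we use for
Theorem~\ref{thm:cover}, appear in the work of Chan~\cite{Chan} and
in~\cite{CHJ}. In harmonic analysis the same device underlies the one-third
trick and the three lattice theorem; see~\cite{LN,Wilson}.

\subparagraph*{Organisation of the paper.}
Section~\ref{sec:prelim} fixes coordinates and grids.
Section~\ref{sec:trees} defines the trees, proves the rounding lemma and
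explains how to sort points. Section~\ref{sec:spanner} proves
Theorems~\ref{thm:spanner} and~\ref{thm:ann}. Section~\ref{sec:cover}, on
which nothing else depends, proves Theorem~\ref{thm:cover}, and
Section~\ref{sec:conclusion} concludes.

\section{Preliminaries}\label{sec:prelim}

We write $pq$ for the geodesic segment between $p$ and $q$, and $|pq|$ for
its length; $\log$ has base $2$. The half-space model of $\Hyp^d$ consists
of the points $(x,z)\in\Reals^{d-1}\times\Reals_{>0}$, with length element
$ds^2=(\|dx\|^2+dz^2)/z^2$. We replace $z$ by the \emph{height} $t=\log z$
and write points as $(x,t)\in\Reals^{d-1}\times\Reals$, so that
\[
  ds^2=4^{-t}\|dx\|^2+(\ln 2)^2\,dt^2 .
\]
Since $\frac12<\ln2<1$, this gives two facts, which are all the geometry
that we need.
\begin{itemize}
\item[(H1)] If $t\le t'$, then the distance between $(x,t)$ and $(x',t')$
is at most $(t'-t)+2^{-t'}\|x-x'\|$. Indeed, we can first move up and then
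move horizontally.
\item[(H2)] Along a curve of length $r$ and maximum height $t$, the height
varies by at most $2r$, and each coordinate $x_i$ varies by at most $2^tr$.
\end{itemize}

As in~\cite{KW}, we charge unit time for arithmetic, floors, base-$2$
logarithms and powers, and bitwise exclusive-or $\oplus$ on coordinates.
(See~\cite{BCHR} for a comparison of such models with the plain real RAM.)
We use $\oplus$ only to find, for distinct $u,u'>0$, the least integer $k$
with $\down{u/2^k}=\down{u'/2^k}$, which is $1+\down{\log(u\oplus u')}$. A
Steiner point counts as a separate vertex even if it happens to share its
location with another vertex. In running times we assume $n\ge2$.

Fix an integer $b\ge2$, and let $M=2^b-1$ and $A=\{1/M,\dots,(M-1)/M\}$.
For $a\in A$ and $k\in\Ints$ define the grid
\[
  G_k^a=2^Ka+2^k\Ints,\qquad
  \text{where $K\ge k$ is any multiple of $b$.}
\]
The choice of $K$ does not matter, because
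$2^{K+b}a-2^Ka=2^K\cdot Ma\in2^k\Ints$. Rounding $y\in\Reals$ up to this
grid gives
\begin{equation}\label{eq:round}
  \up{y}_k^a=2^Ka-2^k\down{(2^Ka-y)/2^k}.
\end{equation}

\begin{lemma}\label{lem:grid}
The grids have the following properties.
\begin{enumerate}[(i)]
\item $G_{k+1}^a\subset G_k^a$.
\item Fix $k$. Every interval $[y,y+2^{k+1}/M)$ meets $G_k^a$ for at least
one $a\in A$. Every interval shorter than $2^k/M$ meets $G_k^a$ for at most
one $a\in A$.
\item For $y\ne y'$ we can compute in $\Oh(1)$ time an integer
$\lambda^a(y,y')$ such that $\up{y}_k^a=\up{y'}_k^a$ if and only if
$k\ge\lambda^a(y,y')$. We put $\lambda^a(y,y)=-\infty$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), use the same $K$ for both grids. For (ii), write
$G_k^{j/M}=\frac{2^k}{M}(2^{K-k}j+M\Ints)$. As $M$ is odd, multiplication
by $2^{K-k}$ permutes the non-zero residues modulo $M$, so these grids
partition $\frac{2^k}{M}(\Ints\setminus M\Ints)$. For (iii), take a
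multiple $K$ of $b$ with $2^K>M(|y|+|y'|)$. Then $u=2^Ka-y$ and
$u'=2^Ka-y'$ lie in $(0,2^K)$, so the least $k$ with
$\down{u/2^k}=\down{u'/2^k}$ is at most $K$. By \eqref{eq:round} and (i),
this $k$ is the required integer.
\end{proof}

\section{A family of hyperbolic trees}\label{sec:trees}

\subsection{Tree construction}

We cut space into horizontal slabs of thickness $2^\ell$, and cut each slab
into boxes whose top edges have hyperbolic length about $2^\ell$.

\begin{definition}
Let $\ba=(a_1,\dots,a_d)\in A^d$ and $\ell\in\Ints$. A \emph{cell} of
$\cT^{\ba}$ of \emph{level} $\ell$ is a box
\[
  \prod_{i=1}^{d-1}(X_i-2^k,X_i]\times(T-2^\ell,T],
  \qquad\text{where}\quad
  T\in G_\ell^{a_d},\quad k=\ell+\down{T},\quad X_i\in G_k^{a_i}.
\]
Its \emph{hub} is the centre $(X_1-2^{k-1},\dots,X_{d-1}-2^{k-1},T)$ of its
top face.
\end{definition}

The cells of one level partition $\Hyp^d$, and we can find the level-$\ell$
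cell of a point in $\Oh(d)$ time by rounding first its height and then its
other coordinates. A slab of level $\ell$ lies in a slab of level $\ell+1$,
whose top is at least as high and whose value of $k$ is therefore larger.
So by Lemma~\ref{lem:grid}(i) each cell lies in a cell of the next level,
its \emph{parent}. By (H1), every point of a level-$\ell$ cell $C$ is
within $2^\ell+2^{-T}\sqrt{d-1}\,2^{k-1}$ of the hub, and hence
\begin{equation}\label{eq:diam}
  \diam(C)\le(2+\sqrt{d-1})\,2^\ell\le3\sqrt d\,2^\ell .
\end{equation}

\subsection{Covering segments with hubs}

The next lemma is the heart of the proof.

\begin{lemma}\label{lem:hub}
Let $b\ge4$ and $\delta=48\sqrt d/M$. For any distinct $p,q\in\Hyp^d$ there
are $\ba\in A^d$ and a cell $C$ of $\cT^{\ba}$, of some level $\ell$, such
that
\begin{enumerate}[(i)]
\item $C$ contains $p$ and $q$,
\item the hub of $C$ is within distance $\delta|pq|$ of the segment $pq$,
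and
\item all cells of level $\ell-b$ have diameter at most $\delta|pq|$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $r=|pq|$ and choose $\ell$ with $8r\le2^\ell<16r$. Then
$3\sqrt d\,2^\ell/M<\delta r$, so (iii) follows from \eqref{eq:diam} and
$M<2^b$.

Let $m=(x,t)$ be a highest point of $pq$. By Lemma~\ref{lem:grid}(ii) we
can choose $a_d$ and $T\in G_\ell^{a_d}$ with
\[
  0\le T-t<2^{\ell+1}/M .
\]
This fixes $k=\ell+\down{T}$. In the same way, for each $i<d$ we choose
$a_i$ and $X_i\in G_k^{a_i}$ so that $c_i=X_i-2^{k-1}$ satisfies
\[
  0\le c_i-x_i<2^{k+1}/M .
\]
These choices define a cell $C$ of $\cT^{\ba}$ with hub $s=(c,T)$. Now (ii)
follows from (H1):
\[
  |ms|\le\frac{2^{\ell+1}}{M}+2^{-T}\sqrt{d-1}\,\frac{2^{k+1}}{M}
  \le2(1+\sqrt{d-1})\frac{2^\ell}{M}
  \le3\sqrt d\,\frac{2^\ell}{M}<\delta r .
\]
For (i), note that $2r\le2^\ell/4$ and $2^tr\le2^{T+\ell-3}\le2^k/4$. By
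(H2), every point $(x',t')$ of $pq$ satisfies
\[
  0\le T-t'\le\Bigl(\frac2M+\frac14\Bigr)2^\ell<2^\ell
  \qquad\text{and}\qquad
  |x_i'-c_i|\le\Bigl(\frac2M+\frac14\Bigr)2^k<2^{k-1},
\]
and so it lies in $C$.
\end{proof}

\subsection{Depth-first order}

Fix $\ba\in A^d$. For distinct points $p,q$, let $L(p,q)$ be the lowest
level at which they share a cell of $\cT^{\ba}$.

\begin{lemma}\label{lem:level}
The level $L(p,q)$ exists and can be computed in $\Oh(d)$ time.
\end{lemma}
\begin{proof}
Let $p=(x,t)$ and $q=(x',t')$, and put $T_\ell=\up{t}_\ell^{a_d}$ and
$\mu=\max_{i<d}\lambda^{a_i}(x_i,x_i')$. The points share a level-$\ell$
cell if and only if
\[
  \ell\ge\lambda^{a_d}(t,t')\qquad\text{and}\qquad\ell+T_\ell\ge\mu .
\]
If $x=x'$, then $L(p,q)=\lambda^{a_d}(t,t')$. Otherwise $\mu$ is an
integer. As $T_\ell$ is non-decreasing in $\ell$, there is a least integer
$h$ with $h+T_h\ge\mu$, and $L(p,q)=\max\{\lambda^{a_d}(t,t'),h\}$.

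To compute $h$, it is enough to list $\Oh(1)$ candidates and take the
smallest that satisfies the inequality. Let $g=\mu-t$. From
$t\le T_\ell<t+2^\ell$ we get $h\le\up{g}$ and $g<h+2^h$. If $g\le1$, this
gives $g-2<h\le\up{g}$. If $g>1$, let $j=\up{\log g}\ge1$. Then
$g<2^{h+1}$, so either $h\in\{j-1,j\}$ or $h>j$. In the latter case
$T_j\le T_{h-1}\le T_h$ all lie in $G_j^{a_d}$. So either all three are
equal, and $h=\up{\mu-T_j}$; or $T_h\ge T_j+2^j\ge\mu>T_{h-1}$, and
$h=\lambda^{a_d}(t,\mu)$.
\end{proof}

Write $p\prec q$ if, at level $L(p,q)-1$, the hub of the cell of $p$ is
lexicographically smaller than the hub of the cell of $q$. This is the
depth-first order of $\cT^{\ba}$ with children sorted by their hubs, and it
plays the role of the L-order of~\cite{KW}. It is a total order in which
every cell is an interval. By Lemma~\ref{lem:level}, a comparison takes
$\Oh(d)$ time.

\section{Steiner spanners and approximate nearest neighbours}
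\label{sec:spanner}

\subsection{Steiner spanners}

\thmspanner*

\subparagraph*{Spanner construction.}
Let $b$ be the least positive integer for which $\delta=48\sqrt d/M$ is at
most $\eps/7$. Then $b\ge4$, $M=\Oh(\sqrt d/\eps)$ and
$b=\Oh(\log(d/\eps))$, so $D=2bM^d$ is of the size stated in the theorem.
The graph $G$ is given by one rule.

\begin{quote}
For each $\ba\in A^d$, sort $P$ in the order of $\cT^{\ba}$. For every two
consecutive points $u,v$, join both $u$ and $v$ to the hubs of the $b$
smallest cells of $\cT^{\ba}$ that contain them both, that is, those of
levels $L(u,v),\dots,L(u,v)+b-1$.
\end{quote}

The Steiner points are the hubs that receive an edge, with one vertex for
each such cell of each tree. The graph is bipartite by construction. A
point of $P$ belongs to at most two consecutive pairs per tree, so its
degree is at most $D$.

\begin{claim}
For all $p,q\in P$ we have $\dist_G(p,q)\le(1+\eps)|pq|$.
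\end{claim}
\begin{proof}
We use induction over the finitely many values of $r=|pq|$, the case $r=0$
being trivial. Take $\ba$, $C$ and $\ell$ from Lemma~\ref{lem:hub}, let $s$
be the hub of $C$, and assume $p\prec q$ in the order of $\cT^{\ba}$. Let
$C_p,C_q\subseteq C$ be the cells of level $\ell-b$ containing $p$ and $q$.
They are distinct, as their diameters are at most $\delta r<r$.

Let $p'$ be the last point of $P$ in $C_p$. Since cells are intervals, $p'$
has a successor $v$ in $P$ with $p\prec v\preceq q$, and so
$v\in C\setminus C_p$. Thus $\ell-b<L(p',v)\le\ell$, which means that $p'$
is joined to $s$. Symmetrically, the first point $q'$ of $P$ in $C_q$ is
joined to $s$.

We have $|pp'|,|qq'|\le\delta r$, and $|ps|+|sq|\le r+2\delta r$ by
Lemma~\ref{lem:hub}(ii). Hence $|p's|+|sq'|\le r+4\delta r$. Applying the
induction hypothesis to the pairs $p,p'$ and $q',q$ gives
\[
  \dist_G(p,q)\le2(1+\eps)\delta r+r+4\delta r
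  \le(1+7\delta)r\le(1+\eps)r.\qedhere
\]
\end{proof}

\subparagraph*{Updates and end of the proof of Theorem~\ref{thm:spanner}.}
We use three kinds of balanced search trees, each with at most $n$ entries
and with comparisons that take $\Oh(d)$ time.
\begin{itemize}
\item For each $\ba$, we store $P$ in the order of $\cT^{\ba}$.
\item For each $\ba$ and each residue modulo $b$, we store the Steiner
points of $\cT^{\ba}$ whose level has this residue, keyed by level and
coordinates. Each consecutive pair asks for exactly one of them.
\item Each Steiner point stores its neighbours, together with the number of
consecutive pairs (one or two) that ask for each edge. An edge is removed
when this number drops to zero, and a Steiner point is removed with its
last edge.
\end{itemize}
In each order, an insertion or deletion creates or destroys at most three
consecutive pairs in total. Each pair accounts for $b$ hubs and $2b$ edges,
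which we list in $\Oh(db)$ time using Lemma~\ref{lem:level}. An update
therefore changes $\Oh(D)$ edges and Steiner points and takes
$\Oh(dD\log n)$ time. The space used is $\Oh(dDn)$, and $n$ insertions
build the spanner from scratch.\qed

\begin{corollary}
Every set of $n$ points in $\Hyp^d$ has a $(2+\eps)$-spanner without
Steiner points that has $2^{\Oh(d)}Dn$ edges and can be built in
$2^{\Oh(d)}Dn\log n$ time.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:spanner} with $\eps/2$, and move each Steiner point
$s$ onto its closest neighbour $u_s$. An edge $us$ becomes an edge of
length $|uu_s|\le|us|+|su_s|\le2|us|$.
\end{proof}

\subsection{Approximate nearest neighbours}

\thmann*
\begin{proof}
We maintain $G$, with the neighbours of each Steiner point sorted by their
distance to it and ties broken by coordinates. Distances can be compared in
$\Oh(d)$ time, because the distance between $(x,z)$ and $(x',z')$ in the
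half-space model is an increasing function of
$(\|x-x'\|^2+(z-z')^2)/(zz')$.

A query point $q\in P$ is its own answer. Otherwise we insert $q$. For each
of the at most $D$ Steiner points $s$ adjacent to $q$, we look up its
closest neighbour $u_s\ne q$. We report the candidate $u_s$ closest to $q$,
and delete $q$ again. To see that this is correct, let $p\in P$ be nearest
to $q$. As the graph is bipartite, a shortest path from $q$ to $p$ starts
with $q,s,u$ for some Steiner point $s$ and some $u\in P$. Then
$|qu_s|\le|qs|+|su_s|\le|qs|+|su|\le(1+\eps)|qp|$.
\end{proof}

\section{Proof of Theorem~\ref{thm:cover}}\label{sec:cover}

This section concerns the cells of~\cite{KW}, which are narrower than ours.
In our coordinates, such a cell of level $\ell$ has a height range
$(T-2^\ell,T]$, and its base is an axis-parallel cube of side $w$. Here
$w=2^{T-1}/\sqrt{d-1}$ if $\ell\ge0$, while for $\ell<0$ the side $w$ is
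$2^\ell$ times that of the level-$0$ ancestor. By an \emph{infinite
hyperbolic quadtree} we mean a sequence of nested partitions of $\Hyp^d$
into such cells, one for each level $\ell\in\Ints$. For $\ell<0$ the top of
the level-$0$ ancestor lies in $[T,T+1)$, so at all levels
\begin{equation}\label{eq:width}
  \tfrac12\min\{1,2^\ell\}\le2^{-T}w\sqrt{d-1}\le2^\ell .
\end{equation}
By (H1), a cell of level $\ell$ thus has diameter at most $3\cdot2^\ell$.

\thmcover*
\begin{proof}
Write $\Gamma_\ell^\alpha$, with $\alpha\in\{\frac13,\frac23\}$, for the
grids of Section~\ref{sec:prelim} with $b=2$. Write $G_k^a$ for the grids
with the least $b$ such that $M>d$; then $M\le2d+1$. We define one quadtree
for each $\alpha$ and each $a\in\{1/M,\dots,d/M\}$. At level $\ell$, cut
space into slabs at the heights $\Gamma_\ell^\alpha$. Since
$\Gamma_0^\alpha=\alpha+\Ints$, the side prescribed for the cells of a slab
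has the form $w=\omega2^k$, where $\omega=2^\alpha/\sqrt{d-1}$ and
$k\in\Ints$. Cut the slab along $\omega G_k^a$ in every horizontal
coordinate. As $k$ does not decrease from a slab to its parent, the
partitions are nested.

Let $|pq|=r$, and let $t$ be the maximum height on $pq$. Put
$R=2M\sqrt d\,r$ and choose $\ell$ with $6R<2^\ell\le12R$. The interval
$[t-R,t+R]$ is shorter than $2^\ell/3$, so by Lemma~\ref{lem:grid}(ii) it
misses $\Gamma_\ell^\alpha$ for some $\alpha$. By (H2), the segment $pq$
then lies in one slab, whose top is $T\ge t+R$. Since
$2^R\min\{1,2^\ell\}>R$, inequality \eqref{eq:width} gives
\[
  w>2^tR/(2\sqrt d)=M\cdot2^tr .
\]
By (H2) again, the range of each $x_i$ on $pq$ is shorter than $w/M$, and
so it meets $\omega G_k^a$ for at most one $a$. There are $d-1$ horizontal
coordinates and $d$ values of $a$. For one of these values $pq$ therefore
lies in a single cell of level $\ell$, whose diameter is at most
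$36R=\Oh(d\sqrt d)\cdot r$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Once there are enough shifted trees, one Steiner point per cell suffices,
and the dynamic spanner of~\cite{KW} follows from two elementary estimates
on the length element. The factor $\eps^{-d}$ arises because we place a hub
with relative precision about $\eps$ in all $d$ coordinates. The bounds
of~\cite{KW2} show that this is more than a spanner needs. Can their
near-optimal edge count also be reached by an argument that treats all
scales alike?

\end{document}
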